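\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\ii{\mathrm i}
\def\Bc{\mathcal B}\def\Cc{\mathcal C}\def\Dc{\mathcal D}\def\Tc{\mathcal T}
\def\af{\mathfrak a}\def\cf{\mathfrak c}\def\gf{\mathfrak g}\def\lf{\mathfrak l}
\def\nf{\mathfrak n}\def\sfr{\mathfrak s}\def\uf{\mathfrak u}\def\zf{\mathfrak z}
\def\Jm{\mathsf J}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{rmk}[equation]{Remark}

\title{Geometric Littelmann paths for Kac--Moody algebras}
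\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Chhaibi's path model for geometric crystals to every generalized Cartan matrix and determine the fibres of its projection onto the group picture. If the matrix is indecomposable and not of finite type, two continuous paths have the same projection if and only if they differ by a time change. With paths taken up to reparametrization, the projection is therefore an isomorphism on the whole model, and not only on connected components.

We deduce an independence theorem, and a Robinson--Schensted correspondence whose recording tableau is a single real-valued path. The main step is an inverse spectral theorem for affine Lie algebras with merely continuous coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix, not necessarily symmetrizable. Let $\gf$ be the real Kac--Moody algebra of $A$ modulo its centre, and $\af$ its Cartan subalgebra. We say that $A$ has \emph{infinite type} if it is affine or indefinite. Fix $T>0$ and let $\Cc$ be the set of continuous paths $\pi:[0,T]\to\af$ with $\pi(0)=0$.

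Littelmann's path model \cite{Lit} covers all symmetrizable Kac--Moody algebras. As far as we know, its geometric lifting has been treated only in finite type. There Chhaibi \cite{Ch}, building on Biane, Bougerol and O'Connell \cite{BBO,BBO2}, made $\Cc$ into a geometric crystal in the sense of Berenstein and Kazhdan \cite{BK}. He proved that the endpoint $p(\pi)=B_T(\pi)$ of the flow
\[ dB_t=B_t\Big(\sum_i f_i\,dt+d\pi_t\Big) \]
is a morphism of crystals, that it is injective on each connected component, and that what it forgets is exactly the highest path $\Tc_{w_0}\pi$. These arguments rely on the longest element $w_0$ of the Weyl group. Outside finite type, Nakashima \cite{Nak} constructed geometric crystals on Schubert varieties, Lam and Pylyavskyy \cite{LP} studied total positivity in formal loop groups, and tropical Pitman transforms of type $A_1^{(1)}$ were analysed in \cite{BD,DH}.

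In this paper we remove the finite type hypothesis. Section \ref{s:model} sets up the path model and the morphism $p$ for every $A$. This part is a direct extension of \cite{Ch}. The new question is what $p$ forgets when there is no $w_0$. Our main result (Theorem \ref{t:main}) is that in every infinite type, and for all continuous paths,
\[ p(\pi)=p(\tilde\pi)\iff \tilde\pi=\pi\circ\phi-(\log\phi')\,\rho^\vee\ \text{ for a time change }\phi . \]
This is false in every finite type of rank at least two.

The analytic part is Section \ref{s:loop}. There we show that a linear differential system attached to an extended Dynkin graph is determined by its monodromy. For $A_1^{(1)}$ such a system is a string, and that case of Theorem \ref{t:main} follows from the uniqueness theorem of Krein and de Branges \cite{dB,DM}. Our outline, which is to bound $M_t^{-1}\tilde M_t$ and apply the Phragm\'en--Lindel\"of principle, is the classical method of spectral mappings. See \cite{Yur}, and \cite{Bon} for higher order operators with distribution coefficients. That method normally rests on asymptotics with bounded error, whereas a continuous path only gives an error $e^{o(|\zeta|)}$. We overcome this with a one-sided estimate in the spirit of de Branges' ordering theorem, which closes up because the Cartan matrix of the finite Dynkin graph is positive definite.

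Section \ref{s:all} passes from extended Dynkin graphs to all infinite types. The result can be compared with the theorem of Chen and Hambly--Lyons \cite{Chen,HL} that a curve is determined by its signature. For the increasing curves that arise here, the signature modulo the Serre relations already suffices.

In Section \ref{s:iso}, we find that $p$ is an isomorphism from the whole crystal of paths modulo time changes onto the group picture $\Bc$, and we prove an independence theorem. Section \ref{s:rs} gives the Robinson--Schensted correspondence, which in affine type reads
\[ \pi\longmapsto\big(p(\pi),\ \delta\circ\pi\big), \]
where $\delta$ is the null root. Appendix \ref{s:app} contains a lemma of function theory.

Two points are left open. First, $\Bc$ is defined as the image of $p$, and we give no intrinsic description of it. Second, if time changes are not factored out, we prove that $p$ is injective on the component of $\pi$ for every $\pi$ in affine type. In indefinite type we prove it only for rough paths, such as Brownian ones (Theorem \ref{t:components}).

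\section{Preliminaries}

\subsection{Kac--Moody data}
Take $\af=\R^I$, with the simple roots $\alpha_j$ as coordinates. Define $\alpha_i^\vee\in\af$ by $\alpha_j(\alpha_i^\vee)=a_{ij}$, and put $\rho^\vee=(1,\dots,1)$. The algebra $\gf$ is generated by $\af$ and the $e_i,f_i$, subject to the Chevalley--Serre relations \cite{Kum}. Its subalgebra $\nf$ is presented by the $f_i$ and the relations $(\ad f_i)^{1-a_{ij}}f_j=0$ for $i\ne j$. We grade it by $\deg f_i=1$. If $A$ is symmetrizable, then by \cite[Lemma 1.5, Theorem 9.11]{Kac}
\begin{equation}\label{e:GK}
Z\in\nf\text{ homogeneous of degree}\ge2,\quad [e_i,Z]=0\ \text{ for all } i\quad\Longrightarrow\quad Z=0 .
\end{equation}

Let $N=\exp\hat\nf$, inside the degree completion of the enveloping algebra of $\nf$, and let $B=N\rtimes\exp\af$. For each $i$, both $B$ and $\exp(\R e_i)$ lie in a minimal parabolic group, which is a projective limit of finite-dimensional Lie groups \cite[\S6.1]{Kum}. Products involving $\exp(\xi e_i)$ are computed there.

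\subsection{The cyclic element}\label{ss:cyclic}
Let $\sfr$ be a complex simple Lie algebra of type $A$, $D$ or $E$ and of rank $r\ge2$. Let $S$ be its simply connected group, viewed as a matrix group. Fix a Cartan subalgebra $\sfr_0$ and a Chevalley basis, and let $v\mapsto\bar v$ be the corresponding conjugation. Let $F_1,\dots,F_r$ be the basis vectors for the negative simple roots, and $F_0$ the one for the highest root. They satisfy the Serre relations of the extended Dynkin graph $J=\{0,\dots,r\}$. The marks $d_i$ of this graph add up to the Coxeter number $h\ge3$.

Setting $\deg F_i=1$ defines a grading $\sfr=\bigoplus_{j\in\Z/h}\sfr_j$. The automorphism $\sigma$ acting on $\sfr_j$ by $e^{2\pi\ii j/h}$ is inner. The Killing form $(\cdot,\cdot)$ pairs $\sfr_j$ with $\sfr_{-j}$, and $(v,\bar v)$ is positive definite on $\sfr_0$. By Kostant \cite{Kos}, the element
\[ \Lambda=\sum_{i\in J}F_i \]
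is regular semisimple. Let $\cf$ be its centralizer, $\Phi$ the root system of $(\sfr,\cf)$, and $\sfr^\beta$ the root spaces.

For $k\in\Z$, consider the ray $\ell_k=e^{\ii\pi k/h}\R_{>0}$ and the antilinear involution $\tau_k(v)=\sigma^k(\bar v)$. Then $\tau_k(\zeta F_i)=\hat\zeta F_i$, where $\hat\zeta$ is the reflection of $\zeta$ in $\ell_k$. Put
\[ \Phi_k=\{\beta\in\Phi:\ \Re\zeta\beta(\Lambda)=0\text{ on }\ell_k\}. \]
The next lemma is a form of the classical Coxeter plane picture \cite{Kos,St}. We prove it because we need the real structures.

\begin{lemma}\label{l:cox}
\begin{itemize}
\item[(i)] For $\beta\in\Phi$, the function $\Re\zeta\beta(\Lambda)$ vanishes only on a line $\ell_k\cup\{0\}\cup\ell_{k+h}$.
\end{itemize}
Call $\beta$ positive if this function is positive between $\ell_0$ and $\ell_1$, and let $\Delta$ be the set of simple roots.
\begin{itemize}
\item[(ii)] $\Delta=\Delta_0\sqcup\Delta_1$, where each $\Delta_k$ consists of mutually orthogonal roots and $\Phi_k=\pm\Delta_k$.
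\item[(iii)] Each $\alpha\in\Delta_k$ has an $\mathfrak{sl}_2$-triple $(E_\alpha,\alpha^\vee,E_{-\alpha})$ with $\tau_kE_\alpha=E_{-\alpha}$.
\item[(iv)] Let $\zf_k\subset\cf$ be the common kernel of $\Delta_k$. Then $\beta(\tau_kz)=\overline{\beta(z)}$ for all $z\in\zf_k$ and $\beta\in\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v=\sum v_j$ be a nonzero vector of $\sfr^\beta$. Then $[\Lambda,v_j]=\beta(\Lambda)v_{j+1}$, so $v_0\neq0$. Thus $v_0$ is an eigenvector of $(\ii\ad\Lambda)^h$, which is self-adjoint on $\sfr_0$. Hence $(\ii\beta(\Lambda))^h$ is real, and (i) follows.

Now let $\beta\in\Phi_k$, $\zeta\in\ell_k$ and $\tau=\tau_k$. The operator $\ad(\zeta\Lambda)$ commutes with $\tau$ and sends $v_j$ to $\ii\mu v_{j+1}$, with $\mu$ real and nonzero. Invariance of the Killing form gives $(v_{j+1},\tau v_{-j-1})=(v_j,\tau v_{-j})$. Therefore
\begin{equation}\label{e:sign}
(v,\tau v)=h\,(v_0,\bar v_0)>0 .
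\end{equation}
Since $\tau$ permutes the root spaces, $\tau\sfr^\beta=\sfr^{-\beta}$. Rescaling $v$ gives the triples of (iii).

Suppose that $\alpha,\beta\in\Phi_k$ are neither proportional nor orthogonal, say $(\alpha,\beta)<0$. Then $\alpha+\beta\in\Phi_k$, and $\alpha-\beta$ is not a root. For root vectors $u\in\sfr^\alpha$ and $v\in\sfr^\beta$, we get
\[ \big([u,v],\tau[u,v]\big)=-\big(v,[[u,\tau u],\tau v]\big)=(\alpha,\beta)(u,\tau u)(v,\tau v)<0 , \]
which contradicts \eqref{e:sign}.

For $k=0,1$, all simple roots satisfy $\Re\zeta\alpha(\Lambda)\ge0$ on $\ell_k$. So $\Phi_k$ is spanned by $\Delta_k=\Delta\cap\Phi_k$, and by orthogonality it equals $\pm\Delta_k$. The sets $\Delta_0$ and $\Delta_1$ are disjoint. Using $\sigma$ we have $|\Phi_k|=|\Phi_{k+2}|$, and each of the $rh$ roots lies in exactly two of $\Phi_0,\dots,\Phi_{2h-1}$. Hence $|\Delta_0|+|\Delta_1|=r$, which proves (ii).

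Finally, write $\tau\sfr^\beta=\sfr^{\beta'}$, so that $\beta'(\tau z)=\overline{\beta(z)}$ on $\cf$. Up to an inner automorphism, $\tau$ is the split conjugation that preserves every $\sfr^\beta$. So $\beta\mapsto\beta'$ belongs to the Weyl group. It negates $\Delta_k$, and it keeps the other positive roots positive because it preserves $\Re\zeta\beta(\Lambda)$ on $\ell_k$. It is therefore the product of the reflections in $\Delta_k$. Thus $\beta'=\beta$ on $\zf_k$, which gives (iv).
\end{proof}

\paragraph{Sectors.}
Write $\alpha\sim\beta$ for adjacent simple roots. The adjacency matrix of $\Delta$ has norm $\lambda<2$. We can therefore fix $\kappa\in(0,\frac12)$ such that
\begin{equation}\label{e:q}
q:=\frac1{2-2\kappa}\qquad\text{satisfies}\qquad q\Big(1+\frac\lambda2\Big)<1 .
\end{equation}
Put $\theta_0=\frac h\pi\arg\zeta$ and $\theta_1=1-\theta_0$, so that $\theta_k=0$ on $\ell_k$. We use the closed sectors
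\[ \Omega_k=\{|\theta_k|\le1-\kappa\},\qquad \Omega_k^+=\{0\le\theta_k\le1-\kappa\},\qquad \Omega=\Omega_0\cap\Omega_1=\{\kappa\le\theta_0\le 1-\kappa\}. \]

\section{Geometric crystals: the path model and the group picture}\label{s:model}

\subsection{Root operators}
For $\pi\in\Cc$, let
\[ x_i(t)=\int_0^te^{-\alpha_i(\pi(s))}\,ds . \]
Following \cite[\S6]{Ch}, set $\gamma(\pi)=\pi(T)$, $\varepsilon_i(\pi)=\log x_i(T)$, $\varphi_i=\varepsilon_i+\alpha_i\circ\gamma$, and
\[ (e_i^c\pi)(t)=\pi(t)+\log\Big(1+(e^c-1)\frac{x_i(t)}{x_i(T)}\Big)\alpha_i^\vee,\qquad c\in\R . \]
In finite type, Chhaibi proves the following. Each $e_i^c$ is an action of $\R$ which adds $c\alpha_i^\vee$ to $\gamma$ and $-c$ to $\varepsilon_i$. Concatenation of paths realizes the tensor product. The Verma relations hold.

These facts carry over to every $A$. The first two involve one index at a time. A Verma relation is required only for pairs with $a_{ij}a_{ji}\le3$ \cite{Nak}. For such a pair, $\af$ is the direct sum of $\R\alpha_i^\vee+\R\alpha_j^\vee$ and $\ker\alpha_i\cap\ker\alpha_j$, and both operators act through the first summand. So $\Cc$ is a geometric crystal.

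A \emph{morphism} is a map that commutes with the $e_i^c$ and preserves $\gamma$ and the $\varepsilon_i$. The connected component $\langle\pi\rangle$ is the orbit of $\pi$ under the operators $e_i^c$.

\subsection{Projection onto the group picture}
Define $B_t(\pi)=N_t(\pi)e^{\pi(t)}\in B$, where
\[ N_t(\pi)=\sum_{n\ge0}\ \sum_{i_1,\dots,i_n}\Big(\int_{0<t_1<\dots<t_n<t}dx_{i_1}(t_1)\cdots dx_{i_n}(t_n)\Big)f_{i_1}\cdots f_{i_n}. \]
Let $p(\pi)=B_T(\pi)$ and $\Bc=p(\Cc)$. For $b=ne^{\mu}\in\Bc$, put $\gamma(b)=\mu$, let $e^{\varepsilon_i(b)}$ be the coefficient of $f_i$ in $n$, and put $\varphi_i=\varepsilon_i+\alpha_i\circ\gamma$. The operators are those of Berenstein and Kazhdan:
\begin{equation}\label{e:BK}
e_i^cb=\exp\Big(\frac{e^c-1}{e^{\varepsilon_i(b)}}\,e_i\Big)\;b\;\exp\Big(\frac{e^{-c}-1}{e^{\varphi_i(b)}}\,e_i\Big).
\end{equation}

\begin{proposition}
For every $A$, the set $\Bc$ is a geometric crystal and $p:\Cc\to\Bc$ is a morphism.
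\end{proposition}

\begin{proof}
Only the identity $p(e_i^c\pi)=e_i^cp(\pi)$ needs an argument, and by approximation we may take $\pi$ of class $C^1$. Then $B_t^{-1}B_t'=\sum_jf_j+\pi'$. Put $\xi=(e^c-1)/x_i(T)$ and $\eta=\xi x_i'/(1+\xi x_i)$. Then $\eta(0)=\xi$ and $\eta'=-\alpha_i(\pi')\eta-\eta^2$. The path $G_t=e^{\xi e_i}B_te^{-\eta(t)e_i}$ starts at $1$ and satisfies
\[ G^{-1}G'=\sum_jf_j+\pi'+\eta\alpha_i^\vee-\big(\eta^2+\alpha_i(\pi')\eta+\eta'\big)e_i=\sum_jf_j+(e_i^c\pi)' . \]
So $G_T=p(e_i^c\pi)$. Since $-\eta(T)=(e^{-c}-1)e^{-\varphi_i(\pi)}$, this is \eqref{e:BK}.
\end{proof}

\subsection{Time changes}
Let $\Dc$ be the group of increasing $C^1$ diffeomorphisms $\phi$ of $[0,T]$ with $\phi'(0)=\phi'(T)=1$. It acts on $\Cc$ by
\[ \pi^\phi=\pi\circ\phi-(\log\phi')\rho^\vee . \]
This replaces each $x_i$ by $x_i\circ\phi$ and preserves $\pi(T)$. Hence $\Dc$ acts freely by crystal automorphisms, and $p(\pi^\phi)=p(\pi)$. The action is the geometric form of the reparametrizations that Littelmann factors out in \cite{Lit}.

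\begin{thm}\label{t:main}
Let $A$ be of infinite type and let $\pi,\tilde\pi\in\Cc$. Then $p(\pi)=p(\tilde\pi)$ if and only if $\tilde\pi=\pi^\phi$ for some $\phi\in\Dc$.
\end{thm}

The proof occupies the next two sections.

\begin{rmk}
The statement fails in finite type of rank at least two. There $\Tc_{w_0}(\pi^\phi)=(\Tc_{w_0}\pi)\circ\phi-(\log\phi')\rho^\vee$, so the range of $(\alpha_1-\alpha_2)\circ\Tc_{w_0}\pi$ is constant on $\Dc$-orbits. But by \cite[\S10]{Ch}, the path $\Tc_{w_0}\pi$ can be modified at will in the middle of $[0,T]$ without changing $p(\pi)$.
\end{rmk}

\begin{rmk}
If the centre is kept in $\af$, then $N_T(\pi)$ depends only on $\pi$ modulo the centre. The fibres of $p$ are then obtained by also adding central loops to $\pi$.
\end{rmk}

\section{Paths and loop groups}\label{s:loop}

We use the notation of Subsection \ref{ss:cyclic}. For a continuous path $H:[0,L]\to\sfr_0$ with $\bar H=H$, put $\Lambda_t=\Ad(e^{H_t})\Lambda$ and define $M_t(\zeta)\in S$ by
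\[ \partial_tM_t=\zeta M_t\Lambda_t,\qquad M_0=1 . \]
The function $M_t$ is entire of exponential type in $\zeta$, and
\begin{equation}\label{e:sym}
\sigma M_t(\zeta)=M_t(e^{2\pi\ii/h}\zeta),\qquad \tau_kM_t(\zeta)=M_t(\hat\zeta).
\end{equation}
Since $h\ge3$, the Phragm\'en--Lindel\"of principle gives the following fact.
\begin{itemize}
\item[(PL)] An entire function of exponential type that is bounded on $h$ equally spaced rays is constant.
\end{itemize}

\begin{thm}\label{t:loop}
Let $H$ and $\tilde H$ be two such paths, defined on $[0,L]$ and $[0,\tilde L]$, with $H_0=\tilde H_0$ and $H_L=\tilde H_{\tilde L}$. If $M_L(\zeta)=\tilde M_{\tilde L}(\zeta)$ for all $\zeta$, then $L=\tilde L$ and $H=\tilde H$.
\end{thm}

Conjugating by $e^{H_0}$, we may assume that $H_0=0$. In this section $\epsilon>0$ is a small parameter. The constants in $O(\cdot)$ depend only on the data of Subsection \ref{ss:cyclic}, while the constants $C$ may also depend on the paths.

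\subsection{Gauss decomposition of the flow}

\begin{lemma}\label{l:ric}
Let $\sfr=\uf_-\oplus\lf\oplus\uf_+$ be the decomposition given by a subset of $\Delta$, and fix $c_0>0$. Suppose that $\Re\zeta\beta(\Lambda)\ge c_0|\zeta|$ for all roots $\beta$ of $\uf_+$. Let $G_t^{-1}G_t'=\zeta(\Lambda+\mathcal E_t)$ with $G_0=1$, where $\mathcal E_t=O(\epsilon)$ is continuous. If $\epsilon$ is small, then $G_t=u_-\,l\,u_+$ for all $t$, with
\[ u_+=1+O(\epsilon),\qquad l^{-1}l'=\zeta\big(\Lambda+O(\epsilon)\big),\qquad \Ad(l^{-1})(u_-^{-1}u_-')=O(\epsilon|\zeta|). \]
\end{lemma}

\begin{proof}
Decompose $Y=\Ad(u_+)(\Lambda+\mathcal E_t)$ as $Y_-+Y_0+Y_+$. The product $u_-lu_+$ solves the equation when
\[ u_+'u_+^{-1}=\zeta Y_+,\qquad l^{-1}l'=\zeta Y_0,\qquad u_-^{-1}u_-'=\zeta\Ad(l)Y_- . \]
With $u_+=e^W$ and $|W|\le1$, the first equation reads $W'=\zeta\big(-[\Lambda,W]+O(|W|^2+\epsilon)\big)$. In a norm making the root spaces orthogonal, this gives
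\[ |W|'\le|\zeta|\big(-c_0|W|+O(|W|^2+\epsilon)\big). \]
As $W_0=0$, the solution exists for all $t$ and stays $O(\epsilon)$. Hence $Y_0=\Lambda+O(\epsilon)$ and $Y_-=O(\epsilon)$. The other two equations are linear.
\end{proof}

Choose $t_0>0$ and a $C^1$ path $K:[0,L]\to\sfr_0$ such that $K=0$ on $[0,t_0]$, $K_L=H_L$ and $|H-K|\le\epsilon$. Choose $R\ge1$ with $|K'|\le\epsilon R$. Then $G_t=M_te^{K_t}$ satisfies the equation of Lemma \ref{l:ric} on $[0,t_0]$ for every $\zeta$, and on all of $[0,L]$ when $|\zeta|\ge R$.

For $\zeta\in\Omega$, the lemma applies with $\lf=\cf$. In the range of $t$ just described, it gives
\[ M_te^{K_t}=n_-(t)\,e^{y_t}\,n_+(t),\qquad y_0=0,\quad y_t'=\zeta\big(\Lambda+O(\epsilon)\big),\quad n_+=1+O(\epsilon). \]
In particular, $\partial_t\Re\beta(y_t)\ge\frac{c_0}2|\zeta|$ for every positive root $\beta$.

\begin{lemma}\label{l:borel}
Let $\zeta\in\Omega$ with $|\zeta|\ge R$.
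\begin{itemize}
\item[(i)] $\nu_t:=e^{-y_t}n_-(t)^{-1}n_-(L)e^{y_t}=1+O(\epsilon)$.
\item[(ii)] $M_t=n_-(L)e^{y_t}P_t$, where $P_t$ stays in a compact subset of $S$ independent of $t$ and $\zeta$.
\item[(iii)] For $\beta\in\Phi$, we have $\Re\beta(y_t)=t\Re\zeta\beta(\Lambda)+o(|\zeta|)$ as $\zeta\to\infty$, uniformly in $t$.
\end{itemize}
\end{lemma}

\begin{proof}
The path $s\mapsto e^{-y_t}n_-(t)^{-1}n_-(s)e^{y_t}$ on $[t,L]$ starts at $1$. Its logarithmic derivative is $\zeta\Ad(e^{y_s-y_t})Y_-=O(\epsilon|\zeta|e^{-c_0|\zeta|(s-t)/2})$, which has total integral $O(\epsilon)$. This gives (i). Then (ii) holds with $P_t=\nu_t^{-1}n_+(t)e^{-K_t}$.

For (iii), repeat the construction with any $\epsilon^*<\epsilon$, and mark the new objects with a star. For large $|\zeta|$, we have $y_t^*=\zeta t(\Lambda+O(\epsilon^*))$ and
\[ n_-e^{y_t}n_+=n_-^*e^{y_t^*}\big(n_+^*e^{K_t-K_t^*}\big). \]
The last factor is $1+O(\epsilon)$, so it has a Gauss decomposition with bounded factors. Hence $\Re\beta(y_t-y_t^*)=O(1)$. Since $\epsilon^*$ is arbitrary, (iii) follows.
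\end{proof}

\subsection{Reduction to rank one}
Let $k\in\{0,1\}$ and $t\le t_0$. Apply Lemma \ref{l:ric} to the subset $\Delta_k$, on the sector $|\theta_k|\le1-\kappa/2$. The Levi subalgebra is the direct sum of $\zf_k$ and one copy of $\mathfrak{sl}_2$ for each $\alpha\in\Delta_k$. Integrating the components of $l^{-1}l'$ separately gives
\begin{equation}\label{e:levi}
M_t=u_-\,e^{z_t}\Big(\prod_{\alpha\in\Delta_k}m_t^\alpha\Big)u_+,\qquad z_t\in\zf_k,\quad m_t^\alpha\in SL_2(\C).
\end{equation}
Here we use the triples of Lemma \ref{l:cox}(iii). The factors are holomorphic in $\zeta$, with $|z_t|\le C|\zeta|$ and $|m_t^\alpha|\le Ce^{C|\zeta|}$.

The involution $\tau_k$ preserves $\uf_-$, $\lf$ and $\uf_+$. By \eqref{e:sym} and Lemma \ref{l:cox}, the matrix $m=m_t^\alpha$ and the vector $z=z_t$ therefore satisfy
\begin{equation}\label{e:real}
m_{11}(\hat\zeta)=\overline{m_{22}(\zeta)},\qquad m_{12}(\hat\zeta)=\overline{m_{21}(\zeta)},\qquad \beta(z(\hat\zeta))=\overline{\beta(z(\zeta))}.
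\end{equation}
In particular $m\in SU(1,1)$ on $\ell_k$.

\begin{lemma}\label{l:mono}
On $\Omega_k^+$, we have $|m_{11}|^2-|m_{12}|^2\ge1$.
\end{lemma}

\begin{proof}
Let $\Jm=\diag(1,-1)$ and $X=m^{-1}\partial_tm$. Then $X=\frac12\zeta\alpha(\Lambda)\Jm+\mathcal X(\zeta)$, where $\mathcal X=O(\epsilon|\zeta|)$ is holomorphic. By Cauchy's estimate, $\partial_\zeta\mathcal X=O(\epsilon)$ on $\Omega_k$.

On $\ell_k$, both $X\Jm+\Jm X^*$ and $\Re\zeta\alpha(\Lambda)$ vanish. If $\zeta\in\Omega_k^+$ lies at distance $d$ from $\ell_k$, it follows that
\[ X\Jm+\Jm X^*=|\alpha(\Lambda)|\,d\cdot\mathrm{Id}+O(\epsilon d)\ \ge\ 0 . \]
So $m\Jm m^*$ is nondecreasing in $t$. Its upper left entry is $|m_{11}|^2-|m_{12}|^2$, which equals $1$ at $t=0$.
\end{proof}

On $\Omega_k^+$ we can therefore write
\[ m_t^\alpha=\begin{pmatrix}1&0\\b_t&1\end{pmatrix}\begin{pmatrix}a_t&0\\0&a_t^{-1}\end{pmatrix}\begin{pmatrix}1&c_t\\0&1\end{pmatrix},\qquad |a_t|\ge1,\quad|c_t|<1 . \]
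Substitute this in \eqref{e:levi} and use uniqueness of the Gauss decomposition. On $\Omega$, we find that $b_t$ is the $E_{-\alpha}$ coefficient of $\log n_-(t)$ and that $c_t$ is the $E_\alpha$ coefficient of $\log n_+(t)$. Moreover, with $a^\alpha_t=(m_t^\alpha)_{11}$,
\begin{equation}\label{e:torus}
e^{\alpha(y_t)}=(a_t^\alpha)^2\quad(\alpha\in\Delta_k),\qquad e^{\beta(y_t)}=e^{\beta(z_t)}\prod_{\alpha\sim\beta}(a_t^\alpha)^{-1}\quad(\beta\in\Delta_{1-k}).
\end{equation}

\subsection{Comparison of two flows}
Now assume the hypotheses of Theorem \ref{t:loop}. Carry out the constructions above for both paths, with common values of $\epsilon$, $t_0$ and $R$. Since $M_Le^{K_L}=\tilde M_{\tilde L}e^{\tilde K_{\tilde L}}$, we have
\begin{equation}\label{e:same}
n_-(L)=\tilde n_-(\tilde L)\qquad\text{for }\zeta\in\Omega,\ |\zeta|\ge R .
\end{equation}
Let $t_1=\min(t_0,\epsilon/R)$. For $s,t\in[0,t_1]$ and $\alpha\in\Delta_k$, define
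\[ Q^\alpha=(m_s^\alpha)^{-1}\tilde m_t^\alpha\ \text{ on }\Omega_k,\qquad D_\alpha=\tilde a_t^\alpha/a_s^\alpha\ \text{ on }\Omega_k^+,\qquad w_\alpha=D_\alpha^{-2}=e^{\alpha(y_s-\tilde y_t)}\ \text{ on }\Omega . \]
We claim that
\begin{equation}\label{e:key}
Q^\alpha/D_\alpha=\diag(1,w_\alpha)+O\big(\epsilon(1+|w_\alpha|)\big)\qquad\text{on }\Omega .
\end{equation}
For $|\zeta|\le R$, this holds because $m_s$ and $\tilde m_t$ are both $1+O(\epsilon)$. For $|\zeta|\ge R$, compute
\[ \frac QD=\begin{pmatrix}1&-c_s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\a_s^2(\tilde b_t-b_s)&w\end{pmatrix}\begin{pmatrix}1&\tilde c_t\\0&1\end{pmatrix}. \]
Here $c_s$ and $\tilde c_t$ are $O(\epsilon)$. Let $b$ be the $E_{-\alpha}$ coefficient of the logarithm of \eqref{e:same}. Lemma \ref{l:borel}(i) gives $a_s^2(b-b_s)=O(\epsilon)$ and $\tilde a_t^2(b-\tilde b_t)=O(\epsilon)$. Hence $a_s^2(\tilde b_t-b_s)=O(\epsilon(1+|w|))$, and \eqref{e:key} follows.

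Put
\[ \mu_\alpha(s,t)=\sup_\Omega\log^+|w_\alpha|,\qquad \mu_*=\frac{7\sqrt r}{1-q(1+\lambda/2)} . \]
The next proposition is the central estimate.

\begin{proposition}\label{p:gap}
Let $\epsilon$ be small enough, depending only on the data of Subsection \ref{ss:cyclic}. If $\max_\alpha\mu_\alpha(s,t)\le\mu_*+1$, then $\max_\alpha\mu_\alpha(s,t)\le\mu_*$.
\end{proposition}

\begin{proof}
Put $g_\alpha=Q_{11}^\alpha/D_\alpha$. By \eqref{e:key} and the hypothesis, a small enough $\epsilon$ ensures that
\begin{equation}\label{e:half}
|g_\alpha-1|\le\tfrac12,\qquad|Q_{22}^\alpha/D_\alpha-w_\alpha|\le\tfrac12\qquad\text{on }\Omega .
\end{equation}

\emph{Step 1: $Q_{11}^\alpha$ has no zero in $\Omega_k^+$.}
By Lemma \ref{l:mono}, $g_\alpha$ is holomorphic on $\Omega_k^+$ and bounded by $Ce^{C|\zeta|}$. From $\tilde m_t=m_sQ$ we get $D=Q_{11}+c_sQ_{21}$. On $\ell_k$ we have $Q\in SU(1,1)$, so $|c_sQ_{21}|<|Q_{11}|$ and therefore $\Re g_\alpha>\frac12$. On the other side of $\Omega_k^+$, and on its interior ray $\theta_k=\frac12$, the bound \eqref{e:half} applies. Lemma \ref{l:app}, applied to $g_\alpha-\frac14$, gives $\Re g_\alpha>\frac14$ throughout $\Omega_k^+$. Hence $|Q_{11}^\alpha|\ge C^{-1}e^{-C|\zeta|}$ there.

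\emph{Step 2: the half of $\Omega$ next to the ray of the root.}
Let $\alpha\in\Delta_k$. By Step 1, $\Theta_\alpha=Q_{22}^\alpha/Q_{11}^\alpha$ is holomorphic and of exponential type on $\Omega_k^+$. It has modulus one on $\ell_k$. By \eqref{e:half},
\[ \log^+|\Theta_\alpha|\le\log^+|w_\alpha|+\log3,\qquad \log^+|w_\alpha|\le\log^+|\Theta_\alpha|+\log2\qquad\text{on }\Omega . \]
The Phragm\'en--Lindel\"of principle then bounds $\log^+|\Theta_\alpha|$ on $\Omega_k^+$ by the harmonic function $\frac{\theta_k}{1-\kappa}(\mu_\alpha+\log3)$. Thus
\begin{equation}\label{e:near}
\log^+|\Theta_\alpha|\le q\mu_\alpha+\log3,\qquad\log^+|w_\alpha|\le q\mu_\alpha+\log6\qquad\text{for }\kappa\le\theta_k\le\tfrac12 .
\end{equation}

\emph{Step 3: the other half.}
Let $\beta\in\Delta_{1-k}$. It has at most three neighbours, and they all lie in $\Delta_k$. On $\Omega_k^+$, define
\[ U=\Re\beta(z_s-\tilde z_t)+\sum_{\alpha\sim\beta}\Big(\log|Q_{11}^\alpha|+\tfrac12\log^+|\Theta_\alpha|\Big), \]
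and extend it to $\Omega_k$ by $U(\hat\zeta)=U(\zeta)$. The function $U$ is continuous, at most $C(1+|\zeta|)$, and subharmonic off $\ell_k$. Compare it with
\[ U_0=\Re\beta(z_s-\tilde z_t)+\tfrac12\sum_{\alpha\sim\beta}\log|Q_{11}^\alpha Q_{22}^\alpha| , \]
which is subharmonic on $\Omega_k$ and symmetric by \eqref{e:real}. We have $U\ge U_0$, with equality on $\ell_k$. So $U$ also satisfies the sub-mean inequality at points of $\ell_k$, and is subharmonic on $\Omega_k$.

By \eqref{e:torus}, on $\Omega$ we have
\begin{equation}\label{e:U}
U=\log|w_\beta|+\sum_{\alpha\sim\beta}\Big(\log|g_\alpha|+\tfrac12\log^+|\Theta_\alpha|\Big).
\end{equation}
On the bisector $\theta_0=\theta_1=\frac12$, the bounds \eqref{e:near} apply to $\beta$ and to all its neighbours. They give
\[ U\le q\mu_\beta+\frac q2\sum_{\alpha\sim\beta}\mu_\alpha+\log6+3\log\tfrac32+\tfrac32\log3 . \]
By symmetry and the Phragm\'en--Lindel\"of principle, this bound holds on the whole sector $|\theta_k|\le\frac12$. By \eqref{e:half} and \eqref{e:U}, $\log|w_\beta|\le U+3\log2$ on $\Omega$. This controls $w_\beta$ for $\kappa\le\theta_k\le\frac12$, and \eqref{e:near} controls it on the rest of $\Omega$. Altogether, for every $\beta\in\Delta$,
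\[ \mu_\beta\le q\mu_\beta+\frac q2\sum_{\alpha\sim\beta}\mu_\alpha+7 . \]
Taking Euclidean norms and using \eqref{e:q}, we obtain $\|\mu\|_2\le\mu_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loop}]
Fix $\epsilon$ as in Proposition \ref{p:gap}. By Lemma \ref{l:borel}(iii),
\[ \log|w_\alpha|=-(t-s)\Re\zeta\alpha(\Lambda)+o(|\zeta|)\qquad\text{on }\Omega, \]
uniformly in $s$ and $t$. On the connected set $\{0\le s<t\le t_1\}$, the supremum defining $\mu_\alpha$ can therefore be taken, locally, over a fixed compact part of $\Omega$. So $\mu_\alpha$ is finite and continuous on that set. It vanishes for $s=0$, because then $w_\alpha=\tilde a_t^{-2}$. Proposition \ref{p:gap} now shows that $\mu_\alpha\le\mu_*$ for all $s<t$.

Let $t$ decrease to $s$, and then exchange the roles of the two paths. This gives
\[ |\Re\alpha(y_s-\tilde y_s)|\le\mu_*\qquad(\alpha\in\Delta,\ \zeta\in\Omega,\ s<t_1). \]
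By Lemma \ref{l:borel}(ii) and \eqref{e:same}, $M_s^{-1}\tilde M_s=P_s^{-1}e^{\tilde y_s-y_s}\tilde P_s$ for $|\zeta|\ge R$. So $M_s^{-1}\tilde M_s$ is bounded on $\Omega$. By \eqref{e:sym} and (PL) it is constant, and so it equals its value $1$ at $\zeta=0$. Thus $H=\tilde H$ on $[0,t_1]$.

Let $[0,s_*]$ be the largest initial interval on which the paths agree. If $s_*<\min(L,\tilde L)$, we cancel $M_{s_*}$ and apply the same argument from time $s_*$, which contradicts maximality. So $s_*=\min(L,\tilde L)$. Comparing the coefficients of $\zeta$ in $M_L$ and $\tilde M_{\tilde L}$ then gives $L=\tilde L$.
\end{proof}

\subsection{A linear version}

\begin{proposition}\label{p:lin}
Let $j\in J$ and let $\psi:[0,L]\to\R$ be continuous. If $\int_0^L\psi(t)\Ad(M_t(\zeta))F_j\,dt=0$ for all $\zeta$, then $\psi=0$.
\end{proposition}

\begin{proof}
Put
\[ V_s(\zeta)=\int_0^s\psi(t)\Ad(M_s^{-1}M_t)F_j\,dt=-\int_s^L\psi(t)\Ad(M_s^{-1}M_t)F_j\,dt . \]
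For large $\zeta\in\Omega$, Lemma \ref{l:borel}(ii) gives $M_s^{-1}M_t=P_s^{-1}e^{y_t-y_s}P_t$. The first integral then bounds the components of $\Ad(P_s)V_s$ along $\cf$ and the positive roots. The second integral bounds the components along the negative roots. So $V_s$ is bounded on $\Omega$.

By \eqref{e:sym} and (PL), $V_s$ is constant in $\zeta$. Hence $V_s=(\int_0^s\psi)F_j$. The equation $\partial_sV_s=\psi F_j-\zeta[\Lambda_s,V_s]$ now forces $(\int_0^s\psi)[\Lambda_s,F_j]=0$. The nilpotent element $F_j$ does not commute with the regular semisimple element $\Lambda_s$. Therefore $\psi=0$.
\end{proof}

\section{From extended Dynkin graphs to all infinite types}\label{s:all}

For a finite simple graph $\Gamma$, let $\nf(\Gamma)$ be the algebra $\nf$ of the symmetric Cartan matrix with diagram $\Gamma$. The following lemma is a variant of the standard unfolding of Cartan matrices.

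\begin{lemma}\label{l:unfold}
Let $A$ be of infinite type. There exist a finite graph $\Gamma$ and a surjection $\chi:\Gamma\to I$ with the following properties.
\begin{itemize}
\item[(i)] $\Gamma$ is either a cycle $J$ of length at least $3$, or a tree containing an extended Dynkin graph $J$.
\item[(ii)] The assignment $f_i\mapsto\sum_{\chi(u)=i}f_u$ defines a homomorphism $\nf\to\nf(\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $\chi(u)$ the colour of $u$. Property (ii) holds if adjacent vertices have different colours and each vertex of colour $j$ has at most $|a_{ij}|$ neighbours of colour $i$. Indeed, the $f_u$ of colour $i$ then commute, and a monomial in their adjoint actions kills $f_v$ unless it involves only distinct neighbours of $v$.

Let $\mathsf T$ be the coloured tree in which each vertex of colour $j$ has exactly $|a_{ij}|$ neighbours of colour $i$, for all $i\ne j$. Its colour-preserving automorphisms act transitively on each colour class. Every colour occurs within distance $|I|$ of every vertex. If $\mathsf T$ contains an extended Dynkin graph, take for $\Gamma$ a finite subtree containing that graph and all the colours.

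Suppose that it contains none. If $\mathsf T$ were finite, it would be a Dynkin graph, and its Cartan matrix would send some positive vector to a positive vector. Summing over colour classes would give $v>0$ with $Av>0$. Then $A$ would have finite type \cite[Chapter 4]{Kac}, which is excluded.

So $\mathsf T$ is infinite, and each colour occurs infinitely often. A vertex of degree at least $3$ would occur twice and produce a subtree $D_n^{(1)}$. Hence $\mathsf T$ is a half-line or a line. A half-line is impossible, since its endpoint would occur infinitely often. So $\mathsf T$ is a periodically coloured line, and we let $\Gamma$ be its quotient by a period of length at least $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $p(\pi)=p(\tilde\pi)$. Take $\Gamma$, $J$ and $\chi$ from Lemma \ref{l:unfold}, and put $x_u=x_{\chi(u)}$ for $u\in\Gamma$. The curves $(x_u)$ and $(\tilde x_u)$ then have the same series of iterated integrals in the completed enveloping algebra of $\nf(\Gamma)$. Their derivatives agree at $0$ and at $T$.

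Reparametrize each curve so that $\prod_{i\in J}(x_i')^{d_i}=1$. The new intervals are $[0,L]$ and $[0,\tilde L]$. This normalization means exactly that
\[ \sum_{i\in J}x_i'(t)F_i=\Ad(e^{H_t})\Lambda \]
for a real continuous path $H$, and likewise for $\tilde H$. We have $H_0=\tilde H_0=0$ and $H_L=\tilde H_{\tilde L}$. Send $f_i$ to $\zeta F_i$ for $i\in J$, and the other generators to $0$. We obtain $M_L=\tilde M_{\tilde L}$. By Theorem \ref{t:loop}, $L=\tilde L$ and $x_i=\tilde x_i$ for all $i\in J$.

For the other vertices we argue by induction on the distance $m$ to $J$. Let $j=u_0,u_1,\dots,u_m$ be the shortest path from $J$ to a vertex $u_m$. We let $\nf(\Gamma)$ act on $\sfr\oplus\C v_1\oplus\dots\oplus\C v_{m+1}$ by
\[ f_i\,v=\zeta[F_i,v]\quad(i\in J,\ v\in\sfr),\qquad f_jv_1=F_j,\qquad f_{u_n}v_{n+1}=v_n\quad(1\le n\le m), \]
all other actions being zero.

To see that this is a representation, note that $f_j^2v_1=0$. In a Serre relation involving a generator outside $J$, every monomial therefore acts by zero. The Serre relations within $J$ reduce, on $\sfr$ and on $v_1$, to those of the $F_i$, and they act by zero on the other $v_n$.

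Apply the series of iterated integrals to $v_{m+1}$. The component of the result in $\sfr$ is
\[ \int_0^L\Psi(t)\,x_j'(t)\Ad(M_t)F_j\,dt,\qquad \Psi(t)=\int_{t<t_1<\dots<t_m<L}dx_{u_1}(t_1)\cdots dx_{u_m}(t_m). \]
The two curves give the same value, so Proposition \ref{p:lin} yields $\Psi=\tilde\Psi$. Differentiate this identity $m$ times, dividing successively by $x_{u_1}',\dots,x_{u_{m-1}}'$. These agree for the two curves by induction. We get $x_{u_m}=\tilde x_{u_m}$.

Since $\chi$ is surjective, in the original parametrizations there is an increasing $C^1$ diffeomorphism $\phi$ with $\tilde x_i=x_i\circ\phi$ for all $i\in I$. Differentiating gives $\tilde\pi=\pi\circ\phi-(\log\phi')\rho^\vee$. The two paths have the same endpoints, so $\phi'(0)=\phi'(T)=1$.
\end{proof}

\section{Isomorphism results}\label{s:iso}

In this section and the next, $A$ has infinite type. Since $\Dc$ acts by automorphisms, $\Cc/\Dc$ is a geometric crystal. Theorem \ref{t:main} can be restated as follows.

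\begin{thm}
The projection induces an isomorphism of geometric crystals $\Cc/\Dc\to\Bc$.
\end{thm}

\subsection{The independence theorem}

\begin{thm}
Let $\pi,\tilde\pi\in\Cc$.
\begin{itemize}
\item[(i)] If $p(\pi)$ and $p(\tilde\pi)$ lie in the same connected component of $\Bc$, then $\langle\pi\rangle\cong\langle\tilde\pi\rangle$.
\item[(ii)] If $A$ is symmetrizable, every morphism $\Xi:\langle\pi\rangle\to\langle\tilde\pi\rangle$ is the restriction of a unique time change. In particular, the converse of (i) holds.
\end{itemize}
\end{thm}

\begin{proof}
In (i), some $\pi_1\in\langle\pi\rangle$ satisfies $p(\pi_1)=p(\tilde\pi)$. Then $\tilde\pi=\pi_1^\phi$ for some $\phi\in\Dc$, and this $\phi$ maps $\langle\pi\rangle$ isomorphically onto $\langle\tilde\pi\rangle$.

For (ii), let $\pi_1\in\langle\pi\rangle$. Since $\Xi$ preserves $\gamma$ and the $\varepsilon_i$, the element
\[ Z(\pi_1)=\log\big(p(\Xi\pi_1)\,p(\pi_1)^{-1}\big) \]
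lies in $\hat\nf$ and has no term of degree one. By \eqref{e:BK}, we have $Z(e_i^c\pi_1)=\exp(\xi\ad e_i)Z(\pi_1)$, where $\xi$ covers a neighbourhood of $0$ as $c$ varies.

Suppose that $Z$ is not identically zero. Let $d\ge2$ be the least degree that occurs in it, and choose $\pi_1$ whose term $Z_d$ of degree $d$ is nonzero. The term of degree $d-1$ in $Z(e_i^c\pi_1)$ is a polynomial in $\xi$ with linear coefficient $[e_i,Z_d]$. It vanishes by minimality of $d$. This holds for every $i$, which contradicts \eqref{e:GK}.

So $p\circ\Xi=p$, and Theorem \ref{t:main} gives $\Xi\pi=\pi^\phi$ for a unique $\phi$. Two morphisms that agree at $\pi$ agree on $\langle\pi\rangle$.
\end{proof}

\subsection{Components of parametrized paths}

\begin{thm}\label{t:components}
The map $p$ restricts to an isomorphism $\langle\pi\rangle\to\langle p(\pi)\rangle$ in each of the following cases.
\begin{itemize}
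\item[(i)] $A$ is affine and $\pi$ is arbitrary.
\item[(ii)] For some $i\neq j$, the function $(\alpha_i-\alpha_j)\circ\pi$ has infinite variation on every interval.
\end{itemize}
\end{thm}

\begin{proof}
Surjectivity holds because $p$ is a morphism. By Theorem \ref{t:main}, it remains to show that if $\pi_1$ and $\pi_1^\phi$ both lie in $\langle\pi\rangle$, then $\phi=\mathrm{id}$.

In case (i), let $\delta$ be the null root, normalized by $\delta(\rho^\vee)=1$. It vanishes on all the coroots, so $\delta\circ\pi_1^\phi=\delta\circ\pi_1$. This gives $\int_0^{\phi(t)}e^{-\delta(\pi_1)}=\int_0^te^{-\delta(\pi_1)}$ for all $t$, and so $\phi=\mathrm{id}$.

In case (ii), put $g=(\alpha_i-\alpha_j)\circ\pi_1$. Two paths in the same component differ by a $C^1$ path. So $g$ has infinite variation on every interval, while $G=g\circ\phi-g$ is $C^1$. Suppose that $\phi(t)\ne t$, and let $\mathcal I$ be the interval between $t$ and $\phi(t)$. The iterates $\phi^n(\mathcal I)$ have disjoint interiors, so their lengths tend to $0$. Write
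\[ g=g\circ\phi^n-\sum_{m<n}G\circ\phi^m , \]
fix a subdivision of $\mathcal I$, and let $n\to\infty$. We find that the variation of $g$ on $\mathcal I$ is at most the variation of $G$ on $[0,T]$. This is a contradiction.
\end{proof}

\section{The Robinson--Schensted correspondence}\label{s:rs}

Fix a linear form $\omega$ on $\af$ with $\omega(\rho^\vee)=1$. The integral $\int_0^Te^{-\omega(\pi)}$ is invariant under $\Dc$. By Theorem \ref{t:main}, it therefore depends only on $b=p(\pi)$. We denote it by $\len_\omega(b)$.

\begin{thm}
The map $\pi\mapsto(p(\pi),\,\omega\circ\pi)$ is a bijection from $\Cc$ onto the set of pairs $(b,\eta)$, with $b\in\Bc$ and $\eta:[0,T]\to\R$ continuous, such that
\[ \eta(0)=0,\qquad \eta(T)=\omega(\gamma(b)),\qquad \int_0^Te^{-\eta}=\len_\omega(b). \]
If $A$ is affine and $\omega=\delta$, the operators $e_i^c$ act on $b$ and leave $\eta$ unchanged.
\end{thm}

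\begin{proof}
The three conditions are clearly necessary. Conversely, take such a pair and write $b=p(\pi)$. The fibre of $b$ consists of the paths $\pi^\phi$. The equation $\omega\circ\pi^\phi=\eta$ is equivalent to
\[ \int_0^{\phi(t)}e^{-\omega(\pi)}=\int_0^te^{-\eta}\qquad(0\le t\le T). \]
By the third condition, this determines a unique increasing $C^1$ diffeomorphism $\phi$ of $[0,T]$. By the first two conditions, $\phi\in\Dc$. The last assertion follows from $\delta(\alpha_i^\vee)=0$.
\end{proof}

In finite type, the recording tableau of \cite{Ch} is the path $\Tc_{w_0}\pi$, which has $|I|$ components. In infinite type it has one component, whatever the rank. For Brownian paths it can be dropped altogether, as it can for the full signature \cite{LQ}.

\begin{corollary}
Consider a Brownian motion in $\af$ with nondegenerate covariance and any constant drift. There is a subset of $\Cc$ of full measure on which $p$ is injective.
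\end{corollary}

\begin{proof}
For $\pi\in\Cc$, put $g=(\alpha_1-\alpha_2)\circ\pi$. Let $V_n(g,t)$ be the number of successive displacements of size $2^{-n}$ that $g$ completes by time $t$. Almost surely $4^{-n}V_n(g,t)\to vt$ for all $t$, where $v>0$ is the variance rate of $g$. Passing from $\pi$ to $\pi^\phi$ replaces $V_n(g,t)$ by $V_n(g,\phi(t))$. So if both paths have this limit, then $\phi=\mathrm{id}$. Now apply Theorem \ref{t:main}.
\end{proof}

\appendix
\section{A lemma on functions in a sector}\label{s:app}

The argument below is modelled on the theorem of Neuwirth and Newman \cite{NN}.

\begin{lemma}\label{l:app}
Let $\Sigma$ be a closed sector with vertex $0$ and opening less than $\pi/2$. Let $g$ be continuous on $\Sigma$ and holomorphic inside, with $|g(\zeta)|\le Ce^{C|\zeta|}$. Suppose that $\Re g>0$ on $\partial\Sigma$ and that $g$ is bounded on one interior ray. Then $\Re g>0$ on $\Sigma$.
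\end{lemma}

\begin{proof}
A power map carries $\Sigma$ to the closed upper half-plane. There $|g(w)|\le C\exp(C|w|^\varrho)$ with $\varrho<\frac12$. Let $\psi$ be a holomorphic function whose imaginary part is the Poisson integral of the boundary values $\arg g\in(-\frac\pi2,\frac\pi2)$. Both $e^\psi$ and $e^{-\psi}$ have positive real part. By the Herglotz representation,
\[ |e^{-\psi(w)}|\le C\,\frac{1+|w|^2}{\Im w}. \]

Put $G=ge^{-\psi}$. Near each real point, $\log g-\psi$ is holomorphic in the upper half-plane, and its imaginary part tends to $0$ on the real axis. By reflection, $G$ extends to an entire function that is positive on $\R$.

The bounds above, together with the sub-mean inequality for $\log|G|$ on unit discs, show that $G$ has order at most $\varrho$. On the given ray, $G(w)=O(|w|)$. So $(G(w)-G(0))/w$ is entire, of order less than $\frac12$, and bounded on a ray. By the Phragm\'en--Lindel\"of principle it is constant. Thus $G$ is a polynomial of degree at most one that is positive on $\R$, and hence a positive constant. Therefore $g=Ge^\psi$ has positive real part.
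\end{proof}

\end{document}
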